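\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\undim}{\underline{dim}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{Maximal green sequences for algebras of domestic representation type}
\author{Claude}
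\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finite dimensional algebra of domestic representation type over an algebraically closed field has only finitely many maximal green sequences. More generally, a tame algebra with infinitely many maximal green sequences must have infinite families of Schurian modules in infinitely many different dimensions. Finiteness was known for quivers mutation equivalent to affine quivers and for domestic string algebras. Our proof uses no classification of modules. We show that each sufficiently large Schurian module over a domestic algebra forces an infinite family of Schurian modules into every chain of torsion classes in which it is stable.
\end{abstract}

\maketitle

\section{Introduction}

For a cluster-tilted algebra of finite representation type, Igusa \cite{I} showed that maximal green sequences can be described by mutation, by forward hom-orthogonal sequences of Schurian modules, or by the walls which a green path crosses. His aim, pursued in \cite{ApI}, was to find the longest such sequences and to decide whether they are linear. The last two descriptions make sense for every finite dimensional algebra \cite{BST}, \cite{KD}. Once the algebra has infinite representation type, a more basic problem comes first: is the number of maximal green sequences finite, so that a longest one exists whenever there are any?

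Br\"ustle, Dupont and P\'erotin \cite{BDP} proved finiteness for quivers of finite cluster type, for affine quivers and for acyclic quivers with three vertices. Br\"ustle, Hermes, Igusa and Todorov \cite{BHIT} extended this to all valued quivers mutation equivalent to an affine quiver. Garver and Serhiyenko \cite{GS} posed the problem for finite dimensional algebras and proved finiteness for domestic string algebras. The affine and string cases both concern algebras of domestic type, and in both the proofs use an explicit description of the modules. No such description is available for a general domestic algebra.

In this paper we prove finiteness for all domestic algebras. Throughout, $\Lambda$ is a basic finite dimensional algebra over an algebraically closed field $K$, modules are finite dimensional, and $|X|=\dim_KX$. A module is \emph{Schurian}, or a \emph{brick}, if its endomorphism ring is $K$. We call $\Lambda$ \emph{brick-domestic} if it is tame and there are only finitely many $d$ for which $\Lambda$ has infinitely many nonisomorphic Schurian modules of dimension $d$. Every domestic algebra is brick-domestic (Lemma \ref{lem: domestic}).

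\begin{thm}\label{main thm}
A brick-domestic algebra has only finitely many maximal green sequences. In particular, this holds for every algebra of domestic representation type.
\end{thm}

This contains the theorem of \cite{GS} for domestic string algebras and, over $K$, the simply laced case of the finiteness theorem of \cite{BHIT}. It also applies, for example, to all iterated tilted algebras of Euclidean type, all domestic self-injective algebras and all domestic clannish algebras.

Theorem \ref{main thm} follows from a statement about individual modules. We say that a Schurian module $M$ \emph{forces} a Schurian module $R$ if
\begin{equation}\label{eq: forces}
\Hom_\Lambda(L,M)\ne0\quad\text{and}\quad \Hom_\Lambda(M,R/L)\ne0
\qquad\text{for all submodules }0\ne L\subsetneq R.
\end{equation}
In that case every maximal green sequence which contains $M$ also contains $R$ (Lemma \ref{lem: forcing}).

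\begin{thm}\label{thm: forcing}
Let $\Lambda$ be brick-domestic. There is a number $N$ so that every Schurian module of dimension greater than $N$ forces infinitely many nonisomorphic Schurian modules of a single dimension.
\end{thm}

A second consequence of Theorem \ref{thm: forcing} is a Brauer--Thrall type dichotomy for stability conditions. Over a brick-domestic algebra, an infinite chain of torsion classes, or a linear green path with infinitely many stable modules, always has infinitely many stable modules of one dimension (Corollary \ref{cor: dichotomy}).

For an arbitrary tame algebra we restrict the directions in which maximal green sequences can accumulate. Here $g(B)$ denotes the $g$-vector of $B$.

\begin{thm}\label{thm: tame}
Let $\Lambda$ be tame, and let $B_1,B_2,\dots$ be nonisomorphic Schurian modules, each of which occurs in some maximal green sequence. Then no accumulation point of the bounded sequence $g(B_k)/|B_k|$ is a real multiple of a rational vector.
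\end{thm}

We do not decide finiteness for tame algebras which are not brick-domestic, or for wild algebras beyond Remark \ref{rem: wild}. Nor do we address the conjecture in the appendix of \cite{I}.

Section 2 contains the forcing lemma, which holds for every algebra. In Section 3 we show that, over a tame algebra, the $g$-vector of a Schurian module $M$ detects homomorphisms both from and to $M$, with an error independent of $M$. We deduce that the normalized $g$-vectors of large Schurian modules approach the zero set of a nonnegative piecewise quadratic function $q$ with integer coefficients. In Section 4 we find families of stable modules at the zeros of $q$ and prove the theorems.

As an example, take the Kronecker quiver $1\rightrightarrows2$. The function $q$ is $(x_1+x_2)^2$ when $x_1\ge0$ and $2x_1+x_2\ge0$. It vanishes exactly on the negative quadrant and on the ray through $(1,-1)$. The preprojective module $B_m$ with dimension vector $(m,m+1)$ has $g$-vector $(m,1-m)$, and these vectors approach that ray. On the ray, the modules $R_\lambda$ with dimension vector $(1,1)$ are stable. The only nonzero proper submodule of $R_\lambda$ is $S_2$, with quotient $S_1$. So $B_m$ forces every $R_\lambda$ when $m\ge1$, and it lies in no maximal green sequence. Our proof shows that every large Schurian module over a brick-domestic algebra behaves in this way.

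\section{Forced modules}

In this section $\Lambda$ is any basic finite dimensional $K$-algebra with $n$ simple modules. We write $\hom(X,Y)=\dim_K\Hom_\Lambda(X,Y)$ and, for $x\in\RR^n$, we abbreviate $x\cdot\undim X$ to $x\cdot X$.

\subsection{Definition of maximal green sequence}

A \emph{torsion class} $\cT$ is a class of modules closed under quotients and extensions. Put $\cT^\perp=\{Y\mid\Hom_\Lambda(\cT,Y)=0\}$. Every module $X$ has a unique submodule $tX\in\cT$ with $X/tX\in\cT^\perp$.

\begin{defn}
A \emph{maximal green sequence} is a finite chain of torsion classes
\[
0=\cT_0\subsetneq\cT_1\subsetneq\cdots\subsetneq\cT_m=\Lambda\text{-mod}
\]
which cannot be refined.
\end{defn}

By the brick labelling theorem \cite{BCZ}, \cite{DIRRT}, the category $\cT_i\cap\cT_{i-1}^\perp$ contains exactly one Schurian module $M_i$ up to isomorphism, and it consists of the iterated self-extensions of $M_i$. We say that $M_1,\dots,M_m$ \emph{occur} in the maximal green sequence. Sending the chain to $M_1,\dots,M_m$ is a bijection onto the complete forward hom-orthogonal sequences of \cite{I}; see \cite[Theorem A.3]{KD}.

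The modules in $\cT_i$ are filtered by $M_1,\dots,M_i$, and those in $\cT_i^\perp$ are filtered by $M_{i+1},\dots,M_m$. Therefore
\begin{equation}\label{eq: open}
\cT_i\cap\cT_{i-1}^\perp=\{V\mid \Hom_\Lambda(M_j,V)=0\text{ for }j<i,\ \Hom_\Lambda(V,M_j)=0\text{ for }j>i\}.
\end{equation}

The next lemma is due to Mousavand and Paquette \cite{MP}. We include the short proof.

\begin{lem}\label{lem: open orbit}
For each $d$, only finitely many Schurian modules of dimension $d$ occur in maximal green sequences. So there are finitely many maximal green sequences if the modules which occur in them have bounded dimension.
\end{lem}

\begin{proof}
Let $d=|M_i|$. In the variety of $\Lambda$-module structures on $K^d$, the conditions in \eqref{eq: open} are open, and so is the condition $\End_\Lambda(V)=K$. Together they define the orbit of $M_i$, which is therefore open. An irreducible component meets at most one open orbit, so there are finitely many open orbits. The second statement follows because the $M_i$ are pairwise nonisomorphic and determine the chain.
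\end{proof}

\subsection{The forcing lemma}

Let $\cC$ be any set of torsion classes which is totally ordered by inclusion. We call a Schurian module \emph{$\cC$-stable} if, for every $\cT\in\cC$, it lies in $\cT$ or in $\cT^\perp$. If $\cC$ is a maximal green sequence, the $\cC$-stable modules are exactly $M_1,\dots,M_m$.

The following lemma is close in spirit to the minimal extending modules of \cite{BCZ} and to Muller's obstruction at a multiple arrow \cite{Mu}.

\begin{lem}\label{lem: forcing}
If $M$ is $\cC$-stable and $M$ forces $R$, then $R$ is $\cC$-stable. In particular, a module which occurs in a maximal green sequence forces only finitely many Schurian modules.
\end{lem}

\begin{proof}
Let $\cT\in\cC$ and suppose that $0\ne tR\subsetneq R$. If $M\in\cT$, then $\Hom_\Lambda(M,R/tR)=0$. If $M\in\cT^\perp$, then $\Hom_\Lambda(tR,M)=0$. Either case contradicts \eqref{eq: forces}. So $tR=0$ or $tR=R$.
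\end{proof}

\subsection{Linear green paths}

For $x\in\RR^n$, a nonzero module $R$ is \emph{$x$-stable} if $x\cdot R=0$ and $x\cdot L<0$ for all $0\ne L\subsetneq R$. In the notation of \cite{I}, this says that $x\in int\,D(R)$. Stable modules are Schurian.

A \emph{linear green path} is a line $\gamma(t)=x+ty$ where all coordinates of $y$ are positive. No genericity or rationality is assumed. A module is \emph{$\gamma$-stable} if it is $\gamma(t)$-stable for some $t$.

\begin{lem}\label{lem: linear forcing}
If $M$ is $\gamma$-stable, $M$ forces $R$ and $|R|<|M|$, then $R$ is $\gamma$-stable.
\end{lem}

\begin{proof}
Let $M$ be $\gamma(t_0)$-stable. We claim that $\gamma(t_0)\cdot L<0$ for all $0\ne L\subsetneq R$, and we use induction on $|L|$. Choose a nonzero map $L\to M$. Its image is a nonzero proper submodule of $M$, so $\gamma(t_0)$ is negative on it. Its kernel is zero or a smaller submodule of $R$. This proves the claim. Dually, $\gamma(t_0)\cdot(R/L)>0$.

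For $V\ne0$, let $t(V)$ be the zero of the increasing function $t\mapsto\gamma(t)\cdot V$. We have shown that $t(R/L)<t_0<t(L)$. Since $t(R)$ is an average of $t(L)$ and $t(R/L)$ with positive weights, $t(R)<t(L)$. So $\gamma(t(R))\cdot L<0$.
\end{proof}

\section{Large Schurian modules over tame algebras}

\subsection{Basic definitions}

The algebra $\Lambda$ is \emph{tame} if, for each $d$, there are finitely many $\Lambda$-$K[T]$-bimodules $F_i$, free of finite rank over $K[T]$, so that almost all indecomposable modules of dimension $d$ have the form $F_i\otimes_{K[T]}K[T]/(T-\lambda)$. It is \emph{domestic} if there is a single finite set of such bimodules so that, in each dimension, almost all indecomposable modules have the form $F_i\otimes_{K[T]}K[T]/(T-\lambda)^r$. Domestic algebras are tame; see \cite{CB2} for equivalent definitions.

\begin{lem}\label{lem: domestic}
A domestic algebra is brick-domestic.
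\end{lem}

\begin{proof}
For $r\ge2$, multiplication by $T-\lambda$ is a nonzero nilpotent endomorphism of the module $F_i\otimes K[T]/(T-\lambda)^r$. So, if there are infinitely many Schurian modules of dimension $d$, then $d$ is the rank of one of the $F_i$.
\end{proof}

Let $P_v$ and $I_v$ be the indecomposable projective and injective modules at the vertex $v$. Thus $\hom(P_v,X)=\hom(X,I_v)$ is the $v$th coordinate of $\undim X$. Let $e_v\in\ZZ^n$ be the $v$th unit vector.

A \emph{presentation} is a map $f:P^-\to P^+$ between projective modules. Its \emph{weight} $g\in\ZZ^n$ records the multiplicity of each $P_v$ in $P^+$ minus its multiplicity in $P^-$. Let $C_f$ be the cokernel of $f$, and let $e(f,V)$ be the dimension of the cokernel of $\Hom_\Lambda(P^+,V)\to\Hom_\Lambda(P^-,V)$. Then
\begin{equation}\label{eq: euler}
g\cdot V=\hom(C_f,V)-e(f,V).
\end{equation}
The modules $V$ with $e(f,V)=0$ are closed under finite direct sums and quotients.

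The \emph{$g$-vector} $g(M)$ is the weight of a minimal projective presentation $f$ of $M$. For this $f$ we have $e(f,V)=\hom(V,\tau M)$. So \eqref{eq: euler} becomes the formula of Auslander and Reiten \cite{AR}:
\begin{equation}\label{eq: AR}
g(M)\cdot V=\hom(M,V)-\hom(V,\tau M).
\end{equation}
In a minimal presentation, $P^+$ has at most $|M|$ summands and $P^-$ has at most $|M||\Lambda|$ summands. So the vectors $g(M)/|M|$ form a bounded set.

For presentations $f:P^-\to P^+$ and $f':Q^-\to Q^+$, put $e(f,f')=e(f,C_{f'})$. This is the corank of the linear map
\[
\Hom_\Lambda(P^+,Q^+)\oplus\Hom_\Lambda(P^-,Q^-)\to\Hom_\Lambda(P^-,Q^+),\qquad (a,b)\mapsto af+f'b.
\]
So $e(f,f')=0$ is an open condition on the pair $(f,f')$.

For $h\in\ZZ^n$, let $\Hom(h)$ be the space of presentations $P^-\to P^+$ of weight $h$, where $P^-$ and $P^+$ have no common summand. Let $e(h,h')$ be the minimum of $e$ on $\Hom(h)\times\Hom(h')$. A set $H\subset\ZZ^n$ is \emph{compatible} if $e(h,h')=0$ for all $h,h'\in H$, including $h=h'$.

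\begin{defn}
We call $h\in\ZZ^n$ a \emph{band vector} if
\begin{enumerate}
\item a dense open subset of $\Hom(h)$ consists of minimal presentations of Schurian modules $R$ with $\tau R\cong R$, all having the same dimension vector;
\item every dense open subset of $\Hom(h)$ gives infinitely many nonisomorphic cokernels.
\end{enumerate}
\end{defn}

We use the following form of the generic decomposition for tame algebras. It combines Derksen--Fei \cite[Theorem 4.4]{DF} with a theorem of Geiss, Labardini-Fragoso and Schr\"oer \cite[Theorem 3.2]{GLS}, which rests on Crawley-Boevey's work \cite{CB1}. See also \cite[Theorem 3.8]{PY}.

\begin{thm}[\cite{DF}, \cite{GLS}]\label{thm: decomposition}
Let $\Lambda$ be tame. Every $g\in\ZZ^n$ is a sum $h_1+\cdots+h_s$, with repetitions allowed, so that $\{h_1,\dots,h_s\}$ is compatible and each $h_i$ is of one of the following kinds.
\begin{enumerate}
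\item[(a)] $h_i=-e_v$ for some $v$.
\item[(b)] A dense open subset of $\Hom(h_i)$ consists of presentations of one indecomposable $\tau$-rigid module.
\item[(c)] $h_i$ is a band vector.
\end{enumerate}
\end{thm}

For the rest of this section, $\Lambda$ is tame.

\subsection{Extensions of a Schurian module}

The first step is a count of parameters, in the manner of de la Pe\~na \cite{dlP}. The point is that the bound does not depend on $M$.

\begin{lem}\label{lem: ext bound}
Let $M$ be Schurian, let $\Hom_\Lambda(X,M)=0$, and put $c=|X|$. Then
\[
\dim_K\Ext^1_\Lambda(M,X)\le c^2+c+1.
\]
\end{lem}

\begin{proof}
Assume $X\ne0$. Choose a space $Z$ of cocycles which maps isomorphically onto $\Ext^1_\Lambda(M,X)$. Each $z\in Z$ gives an extension $0\to X\to E_z\to M\to0$. The assignment $z\mapsto E_z$ is a morphism from $Z$ to the variety of modules of dimension $d=|M|+c$. Since $\Hom_\Lambda(X,M)=0$, every homomorphism $E_z\to E_{z'}$ sends $X$ into $X$. This has two consequences.

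First, an isomorphism $E_z\cong E_{z'}$ induces an automorphism of $X$ and a nonzero scalar on $M$. So $z$ and $z'$ lie in the same orbit of $\Aut(X)$ on $Z\cong\Ext^1_\Lambda(M,X)$. Such an orbit has dimension at most $c^2$.

Second, let $E_z=\bigoplus_aE^a$. The projections preserve $X$, so $X=\bigoplus_a(X\cap E^a)$ and $M=\bigoplus_aE^a/(X\cap E^a)$. As $M$ is indecomposable, all but one of the $E^a$ lie in $X$. So $E_z$ has at most $c+1$ indecomposable summands.

By tameness, there are therefore finitely many morphisms $\psi$ from affine spaces $K^j$, with $j\le c+1$, to the variety of modules of dimension $d$, so that each $E_z$ is isomorphic to some $\psi(y)$. For each $\psi$, the set
\[
W_\psi=\{(z,y)\in Z\times K^j\mid E_z\cong\psi(y)\}
\]
is constructible. Indeed, it is the projection of a closed subset of $Z\times K^j\times GL_d(K)$. Each fiber of $W_\psi\to K^j$ lies in one $\Aut(X)$-orbit. So $\dim W_\psi\le c^2+c+1$. The lemma follows since the projections of the sets $W_\psi$ cover $Z$.
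\end{proof}

Put $\kappa(c)=c(c^2+c+1)$.

\begin{prop}\label{prop: g detects}
Let $M$ be Schurian. For every module $X$ we have $g(M)\cdot X\le\hom(M,X)$. If $\Hom_\Lambda(X,M)=0$, then also
\[
g(M)\cdot X\ge\hom(M,X)-\kappa(|X|).
\]
\end{prop}

\begin{proof}
By \eqref{eq: AR}, it suffices to show that $\hom(X,\tau M)\le\kappa(|X|)$ when $\Hom_\Lambda(X,M)=0$.

Any map from an injective module $I$ to $\tau M$ vanishes on $\soc I$. Otherwise it would embed an indecomposable summand of $I$ into $\tau M$, and $\tau M$ has no nonzero injective summand. So any map $X\to\tau M$ which factors through an injective module vanishes on $\soc X$.

By Auslander--Reiten duality, $\Hom_\Lambda(X,\tau M)$ modulo such maps is dual to $\Ext^1_\Lambda(M,X)$. Hence
\[
\hom(X,\tau M)\le\dim_K\Ext^1_\Lambda(M,X)+\hom(X/\soc X,\tau M).
\]
Since $\Hom_\Lambda(X/\soc X,M)=0$, we can repeat this. The process stops after at most $|X|$ steps, and Lemma \ref{lem: ext bound} applies at each step.
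\end{proof}

\subsection{A piecewise quadratic function}

\begin{defn}
For $x\in\RR^n$, let
\[
\rho_v(x)=\max_{L\subset I_v}x\cdot L,\qquad \rho(x)=(\rho_1(x),\dots,\rho_n(x)),\qquad q(x)=x\cdot\rho(x),
\]
where the maximum is taken over all submodules $L$ of $I_v$.
\end{defn}

The submodules of $I_v$ have finitely many dimension vectors. So $\rho$ and $q$ are continuous, and they are positively homogeneous of degrees $1$ and $2$ respectively. Note that $\rho(x)=0$ when no coordinate of $x$ is positive.

Call a finite set $H\subset\ZZ^n$ a \emph{band set} if it is compatible and each of its elements is either a band vector or one of the $-e_v$. Let $\operatorname{cone}(H)$ be the set of nonnegative real linear combinations of its elements.

\begin{prop}\label{prop: q}
\begin{enumerate}
\item $q(x)\ge0$ for all $x\in\RR^n$.
\item Every rational zero of $q$ lies in $\operatorname{cone}(H)$ for some band set $H$.
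\item Every zero of $q$ is a limit of rational zeros of $q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g\in\ZZ^n$, and write $g=h_1+\cdots+h_s$ as in Theorem \ref{thm: decomposition}. Regard the points of $Y=\prod_i\Hom(h_i)$ as presentations $f=\bigoplus_if_i$ of weight $g$. By compatibility, $e(f,f')=\sum_{i,j}e(f_i,f'_j)$ vanishes on a dense open subset of $Y\times Y$.

\smallskip
\noindent\emph{Claim: for each module $V$, we have $\hom(C_f,V)=\max_{L\subset V}g\cdot L$ for general $f\in Y$.}
\smallskip

This is a special case of results of Fei \cite{F} and Asai--Iyama \cite{AI}, and we give a direct argument. For any $f$ and any $L\subset V$, equation \eqref{eq: euler} gives $\hom(C_f,V)\ge\hom(C_f,L)\ge g\cdot L$.

For the other inequality, let $U\subset Y$ be the dense open set of all $f'$ so that $e(f,f')=0$ for some $f$. Let $L$ be the sum of the images of all maps $C_{f'}\to V$ with $f'\in U$. Then $L$ is a quotient of a finite direct sum of such modules $C_{f'}$. So $e(f,L)=0$ for general $f$. If also $f\in U$, then $\hom(C_f,V)=\hom(C_f,L)=g\cdot L$. This proves the Claim.

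Taking $V=I_v$, we get $\undim C_{f'}=\rho(g)$ for general $f'$. So, for a general pair $(f,f')$, equation \eqref{eq: euler} gives
\begin{equation}\label{eq: q is hom}
q(g)=g\cdot C_{f'}=\hom(C_f,C_{f'})\ge0.
\end{equation}
Statement (1) follows by homogeneity and continuity.

If some $h_i$ is of kind (b), then $C_f$ and $C_{f'}$ have a common nonzero summand, and $q(g)>0$ by \eqref{eq: q is hom}. This proves (2).

For (3) we use the classical argument for nonnegative quadratic forms. Consider the finite arrangement of rational hyperplanes $x\cdot L=x\cdot L'$, where $L$ and $L'$ are submodules of the same $I_v$ with different dimension vectors. Let $q(\eta)=0$. Let $\sigma$ be the relatively open cell of the arrangement which contains $\eta$, and let $W$ be its span. Then $W$ is a rational subspace.

A submodule which attains the maximum in $\rho_v(\eta)$ does so at every point of $\sigma$. So $q$ agrees on $\sigma$ with a rational quadratic form $q_0$ on $W$. By (1), $q_0$ has a local minimum at $\eta$. Therefore $\eta$ lies in the radical $W_0$ of $q_0$. Now $W_0$ is a rational subspace on which $q_0$ vanishes, and its rational points near $\eta$ lie in $\sigma$. These points are the required zeros of $q$.
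\end{proof}

\subsection{Limits of Schurian modules}

\begin{prop}\label{prop: limit}
Let $B_k$ be Schurian modules with $|B_k|\to\infty$ and $g(B_k)/|B_k|\to\eta$. Then $\rho(\eta)\ne0$ and $q(\eta)=0$.
\end{prop}

\begin{proof}
Let $B$ be Schurian with $|B|>|\Lambda|$, and let $b_v$ be the $v$th coordinate of $\undim B$. We first show that
\begin{equation}\label{eq: rho estimate}
b_v-\kappa(|\Lambda|)\le\rho_v(g(B))\le b_v.
\end{equation}
For every $L\subset I_v$ we have $g(B)\cdot L\le\hom(B,L)\le\hom(B,I_v)=b_v$. This is the upper bound.

For the lower bound, let $L$ be the sum of the images of all maps $B\to I_v$. Then $\hom(B,L)=b_v$ and $|L|\le|\Lambda|$. Suppose there were a nonzero map $L\to B$. Its composition with some map $B\to L$ would be a nonzero endomorphism of $B$, and hence an automorphism. This is impossible because $|L|<|B|$. So $\Hom_\Lambda(L,B)=0$, and Proposition \ref{prop: g detects} gives $g(B)\cdot L\ge b_v-\kappa(|\Lambda|)$.

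Now apply \eqref{eq: rho estimate} to $B_k$ and divide by $|B_k|$. We get
\[
\rho(\eta)=\lim_k\frac{\undim B_k}{|B_k|}.
\]
The coordinates of this vector add up to $1$, so it is not zero. Also, $g(B_k)\cdot B_k\le\hom(B_k,B_k)=1$. Hence
\[
q(\eta)=\lim_k\frac{g(B_k)\cdot B_k}{|B_k|^2}\le0.
\]
By Proposition \ref{prop: q}(1), $q(\eta)=0$.
\end{proof}

\begin{prop}\label{prop: limit forces}
Let $B_k$ and $\eta$ be as in Proposition \ref{prop: limit}. Let $\cR$ be a set of $\eta$-stable modules, all of the same dimension. Then, for all large $k$, the module $B_k$ forces every member of $\cR$.
\end{prop}

\begin{proof}
Let $d$ be the common dimension. Consider all pairs $(R,L)$ with $R\in\cR$ and $0\ne L\subsetneq R$. For each of them, $\eta\cdot L<0<\eta\cdot(R/L)$. Only finitely many dimension vectors arise in this way, and $|B_k|\to\infty$. So, for all large $k$ and all such pairs simultaneously,
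\[
g(B_k)\cdot L<-\kappa(d),\qquad g(B_k)\cdot(R/L)>0.
\]
By Proposition \ref{prop: g detects}, the first inequality implies $\Hom_\Lambda(L,B_k)\ne0$ and the second implies $\Hom_\Lambda(B_k,R/L)\ne0$.
\end{proof}

\section{Finiteness of maximal green sequences}

\subsection{Stable families on band cones}

\begin{lem}\label{lem: stable family}
Let $H$ be a band set, and let $\eta\in\operatorname{cone}(H)$ satisfy $\rho(\eta)\ne0$. Then there are infinitely many nonisomorphic $\eta$-stable modules with the same dimension vector.
\end{lem}

\begin{proof}
Write $\eta=\sum_{h\in H}a_hh$ with $a_h\ge0$. Since $\rho(\eta)\ne0$, some coordinate of $\eta$ is positive. So $a_{h_0}>0$ for some band vector $h_0\in H$.

Let $f_0\in\Hom(h_0)$ be general, and put $R=C_{f_0}$. Then $R$ is Schurian, $\tau R\cong R$ and $g(R)=h_0$. For $0\ne L\subsetneq R$ we have $\Hom_\Lambda(R,L)=0$, because $R$ is Schurian. So \eqref{eq: AR} gives
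\[
h_0\cdot L=-\hom(L,R)<0.
\]

Now let $h\in H$ be arbitrary. The pairs $(f,f_0)\in\Hom(h)\times\Hom(h_0)$ with $e(f,f_0)=e(f_0,f)=0$ form a dense open set. As $f_0$ is general, it belongs to such a pair. Then $e(f,R)=0$ and
\[
\hom(C_f,R)=\hom(C_f,\tau R)=e(f_0,f)=0.
\]
By \eqref{eq: euler}, $h\cdot R=0$ and $h\cdot L\le\hom(C_f,L)=0$ for every $L\subset R$.

Adding up, $\eta\cdot R=0$ and $\eta\cdot L\le a_{h_0}\,h_0\cdot L<0$ for $0\ne L\subsetneq R$. So $R$ is $\eta$-stable. We imposed finitely many dense open conditions on $f_0$. By the definition of a band vector, we obtain infinitely many nonisomorphic such $R$, all with the same dimension vector.
\end{proof}

\begin{lem}\label{lem: zeros}
If $\Lambda$ is brick-domestic, every zero of $q$ lies in $\operatorname{cone}(H)$ for some band set $H$.
\end{lem}

\begin{proof}
A band vector is the $g$-vector of infinitely many Schurian modules of one dimension. These dimensions are bounded by hypothesis, and $g(R)/|R|$ is bounded. So there are finitely many band vectors, and hence finitely many band sets. The union of their cones is therefore closed. It contains the rational zeros of $q$ by Proposition \ref{prop: q}(2), so it contains all zeros by Proposition \ref{prop: q}(3).
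\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: forcing}]
Suppose there is no such $N$. Then there are Schurian modules $B_k$ with $|B_k|\to\infty$, none of which forces infinitely many Schurian modules of a single dimension. Passing to a subsequence, we may assume that $g(B_k)/|B_k|$ converges to some $\eta$.

By Proposition \ref{prop: limit}, $q(\eta)=0$ and $\rho(\eta)\ne0$. By Lemmas \ref{lem: zeros} and \ref{lem: stable family}, there is an infinite set $\cR$ of nonisomorphic $\eta$-stable modules of the same dimension. By Proposition \ref{prop: limit forces}, $B_k$ forces all of them when $k$ is large. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
By Theorem \ref{thm: forcing} and Lemma \ref{lem: forcing}, every module which occurs in a maximal green sequence has dimension at most $N$. By Lemma \ref{lem: open orbit}, there are finitely many maximal green sequences. Domestic algebras are covered by Lemma \ref{lem: domestic}.
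\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: tame}]
By Lemma \ref{lem: open orbit}, $|B_k|\to\infty$. Pass to a subsequence along which $g(B_k)/|B_k|\to\eta$. Then $q(\eta)=0$ and $\rho(\eta)\ne0$ by Proposition \ref{prop: limit}.

Suppose that $\eta$ is a real multiple of a rational vector. By homogeneity and Proposition \ref{prop: q}(2), $\eta$ lies in the cone of a band set. By Lemma \ref{lem: stable family} and Proposition \ref{prop: limit forces}, $B_k$ then forces infinitely many Schurian modules when $k$ is large. This contradicts Lemma \ref{lem: forcing}.
\end{proof}

\subsection{Infinite chains and green paths}

\begin{cor}\label{cor: dichotomy}
Let $\Lambda$ be brick-domestic.
\begin{enumerate}
\item If $\cC$ is an infinite chain of torsion classes, then there are infinitely many nonisomorphic $\cC$-stable modules of a single dimension.
\item If a linear green path $\gamma$ has infinitely many nonisomorphic stable modules, then it has infinitely many of a single dimension.
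\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $\cU\subsetneq\cV$ be members of $\cC$. Then $\cV\cap\cU^\perp\ne0$. Let $V$ be a nonzero module of least dimension in this category. The image of any endomorphism of $V$ lies in the same category, so $V$ is Schurian.

Let $\cT\in\cC$. If $\cT\subset\cU$, then $V\in\cT^\perp$, and if $\cT\supset\cV$, then $V\in\cT$. In the remaining case, $tV$ lies in $\cV\cap\cU^\perp$, so it is $0$ or $V$. Thus $V$ is $\cC$-stable, and it lies in $\cV$ but not in $\cU$.

So different members of $\cC$ contain different sets of $\cC$-stable modules, and there are infinitely many such modules. If their dimensions are bounded, we are done. Otherwise one of them has dimension greater than $N$, and we apply Theorem \ref{thm: forcing} and Lemma \ref{lem: forcing}.

(2) Again we may assume that the stable modules have unbounded dimension. Choose one whose dimension exceeds $N$ and also exceeds every $d$ for which there are infinitely many Schurian modules of dimension $d$. Now apply Theorem \ref{thm: forcing} and Lemma \ref{lem: linear forcing}.
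\end{proof}

\begin{rem}\label{rem: wild}
Complete forward hom-orthogonal sequences depend only on the Schurian modules and the maps between them. So Theorem \ref{main thm} also holds for any algebra $\Lambda$, tame or wild, with an ideal $J$ which annihilates all Schurian modules and for which $\Lambda/J$ is brick-domestic. For example, a central nilpotent element acts on a Schurian module as a nilpotent scalar, hence as zero. So $J$ can be the ideal generated by such elements.
\end{rem}

\end{document}
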